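\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[Convexity in the number of electrons in one dimension]{When is the ground-state energy convex in the number of electrons in one dimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pair interactions $w$ on the line for which the fermionic ground-state energy is convex in the particle number in every external potential. We treat continuous $w$ vanishing at infinity, with a mild tail condition if $w$ is both singular and non-convex. For spinless fermions, convexity holds exactly when $w$ is convex. With spin, it holds exactly when $w=0$, or $w$ is convex and not integrable at the origin. In all other repulsive cases, some potential binds $n+1$ electrons but not $n$. We also sharpen the convexity theorem of Carvalho Corso: for spinless fermions and convex $w$, the second difference of the energy is at least the mean repulsion between the two outermost particles.
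\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Motivation}
Let $E_n$ be the ground-state energy of $n$ electrons in a fixed external potential. Lieb \cite{Lieb} and Simon \cite{Simon} asked whether the \emph{hardness}
\[ \eta_n:=E_{n+1}+E_{n-1}-2E_n \]
is always non-negative. If so, a system binding $n+1$ electrons would also bind $n$. In three dimensions there are counterexamples for hard spheres \cite{Lieb}, for some Riesz interactions \cite{Ayers}, and for the Coulomb interaction with fractional nuclear charges \cite{DLN24}.

On the line, Di Marino, Lewin and Nenna \cite{DLN25} proved convexity for classical particles with a convex non-increasing repulsion. Carvalho Corso \cite{CC} recently proved it for spinless quantum fermions with the same interactions, and noted that spin can be included when the interaction is not locally integrable. To our knowledge this is the strongest result available. It does not cover electrons with spin and a regularized interaction, which are the usual one-dimensional models of quantum chemistry. Nor does it cover the soft Coulomb interaction $(1+r^2)^{-1/2}$, which is not convex (see \cite{Grossi} for a discussion of this point).

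In this paper we strengthen the inequality of \cite{CC} by a sharp remainder term, and we find the range of interactions and spins for which convexity holds.

\subsection{Main results}
Fix a number $q\ge1$ of spin states and a continuous $w:(0,\infty)\to\R$ that is bounded below. Let $v$ be real and in $H^{-1}_{\rm unif}(\R)$, meaning that its $H^{-1}$ norms on unit intervals are uniformly bounded. We write $E_n(v)$ for the infimum of the quadratic form of
\[ H_n(v)=\sum_{j=1}^n\bigl(-\partial_{x_j}^2+v(x_j)\bigr)+\sum_{j<k}w(|x_j-x_k|) \]
over normalized $H^1$ functions in $\wedge^nL^2(\R;\C^q)$, and set $E_0=0$. For $X\in\R^{n+1}$, let $\diam X=\max_jx_j-\min_jx_j$.

\begin{theorem}[Sharp convexity inequality]\label{thm:sharp}
Let $q=1$, let $w\geq0$ be convex and non-increasing, and let $v\in H^{-1}_{\rm unif}(\R)$. For $n\ge1$, every normalized $(n+1)$-particle state $\Psi$ of finite energy satisfies
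\begin{equation}\label{eq:sharp}
\ip{\Psi,H_{n+1}(v)\Psi}+E_{n-1}(v)-2E_n(v)\ \ge\ \int_{\R^{n+1}}w(\diam X)\,|\Psi(X)|^2\,dX .
\end{equation}
\end{theorem}

Dropping the right-hand side gives \cite[Theorem 1.1]{CC}. If $\Psi$ is a ground state, the left-hand side is $\eta_n$, so convexity is strict when $w>0$. The factor $1$ in front of the integral is optimal for every $n$ and every $w\not\equiv0$ (Remark~\ref{rem:sharp}).

We say that $w$ has property $(\mathrm C_q)$ if $\eta_n(v)\ge0$ for all $n\ge1$ and all $v\in H^{-1}_{\rm unif}(\R)$.

\begin{theorem}[Characterization of convexity]\label{thm:class}
Let $w:(0,\infty)\to\R$ be continuous and tend to $0$ at infinity, and suppose that the limit $w(0+)\in(-\infty,+\infty]$ exists. If $w(0+)=+\infty$, suppose also:
\begin{itemize}
\item[(T)] $w$ is convex, or $w$ is $C^2$ with monotone $w''$ on some half-line $[R,\infty)$.
\end{itemize}
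Then the following holds.
\begin{enumerate}
\item[(i)] $w$ has property $(\mathrm C_1)$ if and only if $w$ is convex.
\item[(ii)] For $q\ge2$, $w$ has property $(\mathrm C_q)$ if and only if $w\equiv0$, or $w$ is convex and $\int_0^1w=\infty$.
\end{enumerate}
When $(\mathrm C_q)$ fails, it fails for a bounded potential with compact support.
\end{theorem}

\begin{remark}[Examples]
For the soft Coulomb interaction, convexity fails for every $q$. For $(1+r)^{-1}$ and $e^{-r}$ it holds without spin and fails with spin. For $r^{-\alpha}$, $\alpha>0$, it holds with spin exactly when $\alpha\ge1$. For $\alpha<1$ and $q=2$, the proof gives a potential with $E_2+E_4<2E_3$. For bounded $w$ our counterexamples may involve many particles.
\end{remark}

\begin{remark}[The tail condition]
For bounded $w$ no assumption on sign, monotonicity, smoothness or rate of decay is made. Condition (T) only concerns interactions that are both singular and non-convex. We have not been able to remove it there.
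\end{remark}

Say that $v$ \emph{binds $n$ electrons} if $E_n(v)<E_{n-1}(v)$. For $w\geq0$ and bounded $v$ vanishing at infinity, this is the usual notion, by the HVZ theorem.

\begin{corollary}[Binding fewer electrons]\label{cor:bind}
Let $w\ge0$ be as in Theorem~\ref{thm:class}. If $(\mathrm C_q)$ holds, a potential binding $n+1$ electrons also binds $n$. If $(\mathrm C_q)$ fails, there are $n\geq1$ and a bounded potential vanishing at infinity that binds $n+1$ electrons but not $n$.
\end{corollary}

The idea of comparing discretized path integrals by a four-functions inequality is due to \cite{CC}, where an inequality of Klartag and Lehec \cite{KL} is applied to lattice height functions. We use particle positions instead, which exposes the remainder in \eqref{eq:sharp}.

Like those of \cite{Lieb,Ayers,DLN24}, our counterexamples start from finitely many sites. That polarization or superexchange \cite{Anderson} can turn repulsion into attraction is an old theme in physics \cite{Little,FMS,Hamo}. The difficulty here is that $w$ is prescribed and may decay arbitrarily slowly. The sites must then be far apart, and ordinary tunnelling between them is too weak. We overcome this by filling the gaps with a dense Fermi sea, which produces any desired hopping over any distance.

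\section{Sharp convexity for spinless fermions}

In this section we prove Theorem~\ref{thm:sharp}. We use the continuous version \cite{BB} of the Ahlswede--Daykin inequality \cite{AD}. Here $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

\begin{lemma}[Four functions theorem]\label{lem:four}
If measurable $f_1,\dots,f_4:\R^d\to[0,\infty)$ satisfy $f_1(z)f_2(y)\le f_3(z\vee y)f_4(z\wedge y)$ for all $z,y$, then $\int f_1\int f_2\le\int f_3\int f_4$.
\end{lemma}

Let $I$ be a bounded open interval and $v\in C(\overline I)$. On $\mathcal W_m=\{x\in I^m:x_1<\dots<x_m\}$ put
\[ V_m(x)=\sum_jv(x_j)+\sum_{j<k}w(x_k-x_j),\qquad \widetilde V_{n+1}(x)=V_{n+1}(x)-w(x_{n+1}-x_1). \]

\begin{lemma}[Exchange inequality]\label{lem:exch}
If $(\alpha,z,\beta)\in\mathcal W_{n+1}$ and $y\in\mathcal W_{n-1}$, then $(\alpha,z\vee y)$ and $(z\wedge y,\beta)$ lie in $\mathcal W_n$, and
\[ \widetilde V_{n+1}(\alpha,z,\beta)+V_{n-1}(y)\ge V_n(\alpha,z\vee y)+V_n(z\wedge y,\beta). \]
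\end{lemma}

\begin{proof}
The ordering is clear, and the terms containing $v$ agree. Monotonicity of $w$ gives $w(z_j-\alpha)\ge w(z_j\vee y_j-\alpha)$ and $w(\beta-z_j)\ge w(\beta-z_j\wedge y_j)$. For real $z,z',y,y'$, the numbers $z\vee y-z'\vee y'$ and $z\wedge y-z'\wedge y'$ lie between $z-z'$ and $y-y'$ and have the same sum as these. So for convex $f$,
\begin{equation}\label{eq:sub}
f(z-z')+f(y-y')\ge f(z\vee y-z'\vee y')+f(z\wedge y-z'\wedge y').
\end{equation}
With $f=w$, this handles all remaining pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
First let $I$ and $v$ be as above. Antisymmetric functions in $H^1_0(I^m)$ correspond to $H^1$ functions vanishing outside $\mathcal W_m$. Let $K_m$ and $\widetilde K_{n+1}$ be the resulting Dirichlet operators with potentials $V_m$ and $\widetilde V_{n+1}$. Fix $T>0$ and $\ell\in\mathbb N$, put $s=T/\ell$, and let $p_s$ be the heat kernel on $\R^m$. Define
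\[ G_m(x^0,\dots,x^\ell)=\prod_{j=0}^\ell 1_{\mathcal W_m}(x^j)e^{-sV_m(x^j)}\prod_{j=1}^\ell p_s(x^j-x^{j-1}), \]
with $G_0=1$, and define $\widetilde G_{n+1}$ likewise. By Lemma~\ref{lem:exch} and \eqref{eq:sub} with $f(r)=r^2$,
\[ \widetilde G_{n+1}(\alpha,Z,\beta)\,G_{n-1}(Y)\le G_n(\alpha,Z\vee Y)\,G_n(Z\wedge Y,\beta). \]
Here $\alpha,\beta\in\R^{\ell+1}$ are the paths of the two outer particles, and $Z,Y\in\R^{(n-1)(\ell+1)}$. Apply Lemma~\ref{lem:four} at fixed $\alpha,\beta$ and then integrate over them. This gives $\int\widetilde G_{n+1}\int G_{n-1}\le(\int G_n)^2$.

The Trotter formula holds for any two closed semibounded forms, densely defined or not \cite{Kato}. Hence $\int G_m\to\ip{1,e^{-TK_m}1}$ as $\ell\to\infty$, and likewise for $\widetilde G_{n+1}$. These operators have compact resolvent and a non-negative ground state, which is therefore not orthogonal to $1$. Taking logarithms and letting $T\to\infty$, we find
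\[ \inf\operatorname{spec}\widetilde K_{n+1}+\inf\operatorname{spec}K_{n-1}\ge2\inf\operatorname{spec}K_n . \]
Write $E_n(v;I)=\inf\operatorname{spec}K_n$. For normalized finite-energy states $\Psi\in H^1_0(I^{n+1})$ and $\Phi\in H_0^1(I^{n-1})$ we have shown that
\begin{equation}\label{eq:box}
\ip{\Psi,(H_{n+1}(v)-w(\diam X))\Psi}+\ip{\Phi,H_{n-1}(v)\Phi}\ge2E_n(v;I).
\end{equation}

Now let $v\in H^{-1}_{\rm unif}$. We use two standard facts, see \cite[Lemma 3.3]{CC}. First, $v$ is infinitesimally form-bounded with respect to the Laplacian. Second, there are smooth $v_l$ such that the form of $v-v_l$ is at most $o(1)\|\cdot\|_{H^1}^2$ in absolute value on $H^1_0(I^m)$. (Write $v=F'$ on $I$ with $F\in L^2$, and mollify $F$.) Thus \eqref{eq:box} passes to $v$, and $E_n(v;I)\geq E_n(v)$.

Finally, multiply arbitrary finite-energy states $\Psi,\Phi$ by $\prod_j\chi(x_j/L)$, with $\chi$ a smooth cutoff, and let $L\to\infty$. They converge in $H^1$, and the interaction terms converge by dominated convergence. Taking the infimum over $\Phi$ proves \eqref{eq:sharp}.
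\end{proof}

\section{Failure of convexity in lattice systems}

This section constructs the finite models behind our counterexamples. On the Fock space over $\C^M\otimes\C^q$, with $n_i=\sum_\varsigma c_{i\varsigma}^*c_{i\varsigma}$, consider
\begin{equation}\label{eq:lattice}
\cH=-\sum_{i=1}^{M-1}t_i\sum_{\varsigma=1}^q(c_{i\varsigma}^*c_{i+1,\varsigma}+c_{i+1,\varsigma}^*c_{i\varsigma})+\sum_iu_in_i+\frac12\sum_{i,j}W_{ij}n_in_j ,
\end{equation}
where $t_i\ge0$ and $u_i\in\R$. We use three kinds of models, with $x_1<\dots<x_M$.
\begin{itemize}
\item A \emph{Hubbard model} has $W_{ij}=\delta_{ij}$.
\item If $w(0):=w(0+)$ is finite, a \emph{$w$-model} has $W_{ij}=w(|x_i-x_j|)$. It is \emph{classical} if all $t_i$ vanish.
\item A \emph{hard-core model} is a function $\sum_iu_in_i+\sum_{i<j}w(|x_i-x_j|)n_in_j$ on $\{0,1\}^M$.
\end{itemize}
Let $e_m$ be the lowest energy with $m$ particles, and call the model convex if $m\mapsto e_m$ is convex. Non-convexity survives small changes of the coefficients. We may therefore let points coincide or go to infinity.

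A bounded $w$ is \emph{positive definite} if all matrices $(w(|x_i-x_j|))$ are positive semidefinite. By Bochner's theorem, this means that
\begin{equation}\label{eq:bochner}
w(|x|)=\int e^{ikx}\,d\nu(k)
\end{equation}
for a finite, even, positive measure $\nu$. In that case $w(r)<w(0)$ for all $r>0$, unless $w\equiv0$. Indeed, equality would make $w$ periodic, while $w$ tends to $0$.

\begin{theorem}[Non-convex lattice models]\label{thm:lattice}
Let $w\ge0$ be as in Theorem~\ref{thm:class}.
\begin{enumerate}
\item[(a)] If $w$ is bounded and not positive definite, some classical $w$-model is not convex.
\item[(b)] If $w(0+)=\infty$ and $w$ is not convex, some hard-core model is not convex.
\item[(c)] If $q=1$ and $w$ is bounded, positive definite and not convex, some $w$-model is not convex.
\item[(d)] If $q\ge2$, some Hubbard model satisfies $e_q+e_{q+2}<2e_{q+1}$.
\end{enumerate}
\end{theorem}

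\subsection{Classical models}
In the variables $\sigma_i=2n_i-1$, a suitable choice of $u$ turns the hard-core energy into a constant plus $\frac14\cE(\sigma)$, where
\[ \cE(\sigma)=\sum_{i<j}w(|x_i-x_j|)\sigma_i\sigma_j . \]
Since $\cE$ is even in $\sigma$, this model is not convex if $M$ is even and no minimizer has $\sum_i\sigma_i=0$.

\begin{lemma}[A symmetric block]\label{lem:block}
Let $w\ge0$ be continuous and not convex, with $w(r)<w(0+)$ for all $r>0$. There are points $p_1<p_2<p_3<p_4$, with $p_1=-p_4$ and $p_2=-p_3$, on which the only minimizers of $\cE$ are $\pm(+,-,-,+)$.
\end{lemma}

\begin{proof}
Choose $[r_0,r_1]\subset(0,\infty)$ such that $w(r_0)+w(r_1)<2w(\frac{r_0+r_1}2)$. Let $\varepsilon_0=(r_1-r_0)/(2k)$, with $k$ so large that $\varepsilon_0<r_0$ and $A:=w(\varepsilon_0)>\max_{[r_0,r_1]}w$. At some interior point $r$ of the grid of step $\varepsilon_0$ in $[r_0,r_1]$, the values $B_\pm=w(r\pm\varepsilon_0)$ and $B=w(r)$ satisfy $B_++B_-<2B$. Take $p_3=(r-\varepsilon_0)/2$ and $p_4=(r+\varepsilon_0)/2$.

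Minimizing $\cE$ means minimizing the sum of $w$ over pairs of equal sign. For $\pm(+,-,-,+)$ this sum is $B_++B_-$. For the other configurations it is $2B$, $2A$, or at least $A+B+B_\pm$. All of these are larger.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(a)]
We use a diagonal shift in the spirit of Luttinger and Tisza \cite{LT}. Let $W=(w(|y_i-y_j|))$ be a matrix of minimal size that is not positive semidefinite, and let $-\lambda<0$ be its lowest eigenvalue. By minimality, no eigenvector for $-\lambda$ has a zero entry. In particular $-\lambda$ is simple.

Choose a rational vector $z$ close to the eigenvector, with $\sum_iz_i\ne0$, and let $D$ be diagonal with $D_{ii}=-(Wz)_i/z_i$. Then $D$ is close to $\lambda$ times the identity, so $D>0$ and $W+D\ge0$ has kernel $\R z$. Rescale $z$ to have integer entries.

Put $2|z_i|$ sites at $y_i$, and write their total occupation as $q|z_i|+s_i$, so that $|s_i|\le q|z_i|$. For suitable $u$, the energy is a constant plus $\frac12s^TWs$. We have
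\[ s^TWs=s^T(W+D)s-s^TDs\ge-q^2z^TDz , \]
with equality only for $s=\pm qz$. Hence $e_m$ is minimal at $m=q\sum|z_i|\pm q\sum z_i$, and strictly larger at the midpoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(b)]
Take the block of Lemma~\ref{lem:block}. By (T), since $w\geq0$ tends to $0$, either $w$ vanishes for large $r$, or $w''$ is positive and non-increasing on $[R,\infty)$.

In the first case let $R_1=\sup\{r:w(r)>0\}$. Choose $y<R_1$ close to $R_1$ with $w(y)>0$; then $w(y)$ is small. Add the points $\pm(p_4+y)$. Each interacts only with the nearest point of the block. The minimizers are therefore $\pm(-,+,-,-,+,-)$, and their sum is not zero.

In the second case, $w$ is positive, decreasing and convex on $[R,\infty)$. Let $\ell=R+1$, $y_j=D+j\ell$ with $D\geq R+p_4$, and $0<\varepsilon<1$. Add to the block the pairs $\{y_j,y_j+\varepsilon\}$ for $0\le j<K$, the single point $y_K$, and the mirror images of all these. We shall choose $D$ large, then $\varepsilon$ small, then $K$ large. Let $\sigma$ minimize $\cE$.

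\emph{The two signs in each pair are opposite.} Suppose that $p\ge1$ pairs carry equal signs. Making them neutral lowers their internal energy by $2pw(\varepsilon)$. At a point of a pair, the potential created by the block, the single points and any family of other neutral pairs is at most $8w(R)$ in absolute value, by monotonicity. Moreover, the mutual interaction of the $p$ charged pairs is at least $-Cp$. To see this, replace $w$ on $[0,R]$ by its tangent at $R$; the new function is convex, hence positive definite by P\'olya's criterion. So $\cE$ decreases by at least $p(2w(\varepsilon)-C)$, with $C$ depending only on $w$. This is impossible for small $\varepsilon$.

\emph{The block is rigid.} The other points create a potential of size at most $4w(D-p_4)$ on the block. For large $D$ we may thus assume, after a global flip, that the block carries $(+,-,-,+)$. Its potential at $\pm y$, for $y\ge D$, is
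\[ \phi(y)=\int_{p_3}^{p_4}\!\int_{-u}^uw''(y+s)\,ds\,du . \]
This function is positive, non-increasing and $C^1$, and it tends to $0$. So we can choose $D$ arbitrarily large with $\phi'(D)<0$.

\emph{Each half is determined by the block.} On the right, give each pair the signs $(-,+)$ and give $y_K$ the sign $-$. Use the mirror image on the left. By monotonicity of $\phi$ and convexity and monotonicity of $w$, this choice simultaneously minimizes the interaction between any two groups (block, pair or single point) on the same side.

Any other choice reverses the interaction between two consecutive groups. These interactions have size at least $\phi(D)-\phi(D+\varepsilon)$, $c\varepsilon^2$ or $\varepsilon|w'(\ell)|$, where $c=w''(\ell+1)$. For small $\varepsilon$, the cost is therefore at least $2c\varepsilon^2$. On the other hand, the interaction between the two halves is bounded in absolute value by
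\[ \varepsilon^2\sum_{i,j\ge0}w''(y_i+y_j)+3w(K\ell)\le\varepsilon^2\ell^{-2}w(2D-2\ell)+3w(K\ell). \]
With our order of choices this is less than $c\varepsilon^2$. So $\sigma$ is the configuration just described, and $\sum_i\sigma_i=-2$.
\end{proof}

\subsection{Models with hopping}
We use finite-dimensional perturbation theory in the following form. Suppose that $H_0\ge0$ has kernel projection $\Pi_0\neq0$, and that $\Pi_0V\Pi_0=0$. Then the lowest eigenvalue of $H_0+sV$ is $s^2\lambda+O(s^3)$, where $\lambda$ is the lowest eigenvalue of the \emph{effective operator} $-\Pi_0VH_0^{-1}V\Pi_0$ on $\ker H_0$.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(c)]
Take the block of Lemma~\ref{lem:block} as sites $1,\dots,4$, and add sites $0$ and $5$ at $-\infty$ and $+\infty$. Choose $u$ so that the diagonal part is $\frac14(\cE(\sigma_1,\dots,\sigma_4)-\min\cE)$, up to a constant. Put a hopping $s$ on the bonds $(0,1)$ and $(4,5)$ only.

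In the unperturbed ground states, $\sigma_1=\sigma_4$ and $\sigma_0,\sigma_5$ are free. Flipping $\sigma_1$ or $\sigma_4$ costs the same energy $\Gamma>0$. Flipping both does not lead to a ground state. So the effective operator is diagonal and equals
\[ -\Gamma^{-1}\bigl(1_{\sigma_0\ne\sigma_1}+1_{\sigma_4\ne\sigma_5}\bigr). \]
With $2$ or $4$ particles we have $\sigma_0=\sigma_5$, and both indicators can equal $1$. With $3$ particles exactly one of them does. Therefore $e_2+e_4-2e_3=-2s^2/\Gamma+O(s^3)<0$ for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(d)]
Use sites $0,\dots,q+1$ and the diagonal part
\[ H_0=\tfrac12\sum_{i=1}^q(n_i-1)^2+\tfrac12n_0(n_0-1)+\tfrac12n_{q+1}(n_{q+1}-1). \]
In $\ker H_0$ the inner sites are singly occupied, and each end holds $0$ or $1$ particle. Take the hopping $s/\sqrt2$ on the inner bonds and $s\sqrt{3\varepsilon/8}$ on the two end bonds.

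Since $q\ge2$, two hops return to $\ker H_0$ only if the second goes back along the same bond. On two singly occupied sites, a hop and its return act as $1-P_{ij}$, where $P_{ij}$ exchanges the spins. The intermediate energies are $1$ and $1$ on an inner bond, and $\frac12$ and $\frac32$ on an end bond. An empty end contributes a constant. Up to an affine function of the particle number, the effective operator is therefore
\[ L_0+\varepsilon n_0\bigl(P_{01}-\tfrac1q\bigr)+\varepsilon n_{q+1}\bigl(P_{q,q+1}-\tfrac1q\bigr),\qquad L_0=\sum_{i=1}^{q-1}(1+P_{i,i+1}). \]
Let $\kappa_j$ be its lowest eigenvalue with $j$ occupied ends. It suffices to show that $\kappa_0+\kappa_2<2\kappa_1$ for small $\varepsilon$.

On the inner spins, $\ker L_0$ is spanned by the totally antisymmetric unit vector $\Theta$. Let $S^a$ be an orthonormal basis of the traceless Hermitian $q\times q$ matrices. Then $P_{ij}-\frac1q=\sum_aS_i^aS_j^a$ and $\sum_a(S^a)^2=q-\frac1q$. Antisymmetry gives $\ip{\Theta,S_i^a\Theta}=0$ and $\sum_iS_i^a\Theta=0$, and also
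\[ \ip{S_i^a\Theta,S_j^b\Theta}=\frac{\delta_{ab}}{q-1}\Bigl(\delta_{ij}-\frac1q\Bigr),\qquad L_0S_i^a\Theta=\sum_jL_{ji}S_j^a\Theta , \]
where $L$ is the Laplacian of the path with $q$ vertices. Let $G$ be the pseudo-inverse of $L$. Then $\ip{S_i^a\Theta,L_0^{-1}S_j^b\Theta}=\delta_{ab}G_{ij}/(q-1)$. The first column of $G$ has mean zero and satisfies $G_{i1}-G_{i+1,1}=1-i/q>0$. Hence $G_{q1}<0$.

At order $\varepsilon^2$, each occupied end contributes the same scalar. When both are occupied there is the additional term
\[ \frac{2|G_{q1}|}{q-1}\Bigl(P_{0,q+1}-\frac1q\Bigr). \]
Taking $P_{0,q+1}=-1$ gives $\kappa_0+\kappa_2-2\kappa_1=-\frac{2(q+1)}{q(q-1)}|G_{q1}|\varepsilon^2+O(\varepsilon^3)<0$.
\end{proof}

\section{From the lattice to the continuum}

We now reproduce these models on the line, keeping the given interaction $w$.

Let $\cO$ be a finite union of bounded open intervals with disjoint closures, and let $v\in L^\infty(\cO)$. Write $E_n(v;\cO)$ for the infimum over states vanishing outside $\cO^n$. Then
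\begin{equation}\label{eq:wall}
E_n(v1_{\cO}+\Lambda1_{\R\setminus\cO})\uparrow E_n(v;\cO)\qquad\text{as }\Lambda\to\infty .
\end{equation}
Indeed, approximate minimizers are bounded in $H^1$, and their mass outside $\cO^n$ tends to zero. A subsequence therefore converges in $L^2$, and Fatou's lemma applies.

Call a lattice model \emph{realizable} if there are such $\cO_l$ and $v_l$, integers $N_l\ge0$, and constants $c_l>0$ and $C_l$, with
\[ c_lE_{N_l+m}(v_l;\cO_l)-C_l\to e_m\qquad\text{for every admissible }m . \]
Limits and positive multiples of realizable models are realizable. Adding a constant to $v$ does not change $\eta_n$. So by \eqref{eq:wall}, a realizable non-convex model disproves $(\mathrm C_q)$, with a bounded potential of compact support.

\begin{theorem}[Realization of lattice models]\label{thm:real}
Let $w$ be as in Theorem~\ref{thm:class}.
\begin{enumerate}
\item[(a)] If $w$ is bounded, every classical $w$-model is realizable.
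\item[(b)] If $w(0+)=\infty$, every hard-core model is realizable.
\item[(c)] If $w$ is bounded and positive definite, every $w$-model is realizable.
\item[(d)] If $w$ is convex, $w(0+)=\infty$ and $\int_0^1w<\infty$, every Hubbard model is realizable, with $N_l=0$.
\end{enumerate}
\end{theorem}

\subsection{Narrow wells}
\begin{proof}[Proof of Theorem~\ref{thm:real}(a),(b)]
Take $\cO=\bigcup_i(x_i,x_i+a)$ with $a\to0$. On the $i$-th interval let $v=u_i-\pi^2/a^2$, plus $w(0)/2$ in case (a). The energy decouples according to the occupation numbers of the intervals.

The kinetic energy and the terms $-\pi^2/a^2$ together have minimum $0$ if all $n_i\le q$, and are at least $3\pi^2/a^2$ otherwise. The interaction converges uniformly to its lattice value, with one exception. In case (b), a doubly occupied interval costs at least $\inf_{(0,a)}w\to\infty$.
\end{proof}

\begin{remark}[Optimality of Theorem~\ref{thm:sharp}]\label{rem:sharp}
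Apply this construction with $q=1$ to $n+1$ sites of diameter $d$. Make the $n-1$ inner sites very deep, and tune the two outer ones so that adding a particle to either costs the same. Let $\Psi$ be the confined $(n+1)$-particle ground state. As $\Lambda\to\infty$ and then $a\to0$, both sides of \eqref{eq:sharp} tend to $w(d)$.
\end{remark}

For (c) and (d) we may assume that all $t_i>0$. Set $t_0=t_M=1$, and let $T$ be the matrix with $T_{ii}=u_i$ and $T_{i,i+1}=T_{i+1,i}=-t_i$.

Given $x_0<\dots<x_{M+1}$, let $J=(x_0,x_{M+1})$. Fix an even $0\le\zeta\in C_c^\infty(-1,1)$ with integral one. For $a,\tau>0$ put
\[ \zeta_{a,i}(x)=\frac1a\zeta\Bigl(\frac{x-x_i}a\Bigr),\qquad\varphi^2=\tau+\sum_{i=1}^M\zeta_{a,i},\qquad d\mu=\varphi^2dx . \]
Let $\kappa>0$ and let $V$ be real and bounded. The unitary map $f\mapsto\varphi f$ from $L^2(\mu)$ to $L^2(J)$ identifies the form on $H^1_0(J)$ and the Dirichlet operator given by
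\[ \fa(f)=\frac\kappa\tau\int|f'|^2d\mu+\int V|f|^2d\mu,\qquad h=\frac\kappa\tau\Bigl(-\partial^2+\frac{\varphi''}\varphi\Bigr)+V . \]

\begin{lemma}[Point-like wells]\label{lem:point}
Fix $\kappa$. Let $a\to0$ and $\tau\to\tau_0\ge0$. Suppose that $V$ stays uniformly bounded and that $V\mu$ converges weakly to a measure $\lambda$. Put
\[ \mu_0=\tau_0\,dx+\sum_{i=1}^M\delta_{x_i},\qquad\fa_0(f)=\kappa\int|f'|^2dx+\int|f|^2d\lambda . \]
Then the eigenvalues of $h$ converge to the min--max values of $\fa_0(f)/\|f\|_{L^2(\mu_0)}^2$ on $H^1_0(J)$. If $\tau_0=0$, only $M$ of these are finite. Along a subsequence, $L^2(\mu)$-orthonormal eigenfunctions with bounded eigenvalues converge uniformly to $L^2(\mu_0)$-orthonormal eigenfunctions of $\fa_0$.
\end{lemma}

\begin{proof}
Functions that are constant near each $x_i$ are dense in $H^1_0(J)$, and on them $\fa\to\fa_0$. This gives the upper bounds.

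Since $\varphi^2\ge\tau$, normalized eigenfunctions with bounded eigenvalues are bounded in $H^1_0(J)$. Subsequences converge weakly and uniformly, and the limits are orthonormal in $L^2(\mu_0)$. Lower semicontinuity on their span gives the lower bounds. Testing against the dense set above shows that the limits are eigenfunctions.
\end{proof}

\subsection{Hopping through a dense Fermi sea}
\begin{proof}[Proof of Theorem~\ref{thm:real}(c)]
Add the points $x_0=x_1-1$ and $x_{M+1}=x_M+1$. The small parameter is $\tau$, and constants do not depend on it.

\emph{Step 1: the one-body operator.} Let $J_j=(x_j,x_{j+1})$. Choose $\omega_j$ with $\omega_j|J_j|\in\frac\pi2+2\pi\mathbb N$ and $\tau\omega_j\to t_j$. Take $\kappa=\tau$, and define $V$ by $V\varphi^2=\sum_iu_i\zeta_{a,i}-\tau\omega_j^2$ on $J_j$. Then $h=-\partial^2+v_0$ with $v_0$ bounded. As $a\to0$ at fixed $\tau$, the limiting form is
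\[ \fa_0(f)=\tau\sum_{j=0}^M\int_{J_j}\bigl(|f'|^2-\omega_j^2|f|^2\bigr)dx+\sum_{i=1}^Mu_i|f(x_i)|^2 . \]
Let $h_0$ be its operator in $L^2(\mu_0)$.

On the subspace of codimension $M$ where all $f(x_i)$ vanish, the eigenvalues are $(p\pi/|J_j|)^2-\omega_j^2$ with $p\ge1$. They avoid $[-2\Delta,2\Delta]$, where $\Delta=c/\tau$, and at most $C/\tau$ of them are negative. By min--max, $h_0$ has at most $M$ eigenvalues in that interval and at most $C/\tau$ below it.

Define $g_i(x)=\cos(\omega_j(x-x_i))$ on $J_j$ for $j\in\{i-1,i\}$, and $g_i=0$ elsewhere. Then $g_i\in H^1_0(J)$ and $g_i(x_j)=\delta_{ij}$. Let $\mathbf e_i\in L^2(\mu_0)$ be the indicator of $\{x_i\}$. Integration by parts gives
\[ h_0g_i=\sum_jT^\tau_{ji}\mathbf e_j,\qquad\|g_i-\mathbf e_i\|^2\le C\tau , \]
where $T^\tau$ is $T$ with each $t_j$ replaced by $\tau\omega_j$. So the spectral projection of $h_0$ on $[-2\Delta,2\Delta]$ changes $g_i$ by $O(1/\Delta)$, and it has rank exactly $M$. Orthonormalizing the projections of the $g_i$ gives a basis $f_i=\mathbf e_i+O(\sqrt\tau)$ of its range, with $\ip{f_i,h_0f_j}\to T_{ij}$.

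By Lemma~\ref{lem:point} we can now fix $a=a(\tau)$ so small that the following holds. The operator $h$ has exactly $M$ eigenvalues in $[-\Delta,\Delta]$, and $N\le C/\tau$ eigenvalues $\epsilon_1,\dots,\epsilon_N$ below $-\Delta$. The range of its spectral projection $\Pi$ on $[-\Delta,\Delta]$ has an orthonormal basis $\phi_i$ with
\begin{equation}\label{eq:active}
\ip{\phi_i,h\phi_j}\to T_{ij},\qquad\int\|(e^{ikx}-e^{ikx_i})\phi_i\|^2\,d\nu(k)\le C\tau .
\end{equation}
Here $\nu$ is the measure in \eqref{eq:bochner}. The last integral equals $2\int(w(0)-w(|x-x_i|))|\phi_i|^2dx$, so as $a\to0$ it tends to a limit bounded by $4w(0)\|f_i-\mathbf e_i\|^2$.

\emph{Step 2: the interacting sea.} Include spin, and factor the Fock space as $\mathcal F(\operatorname{ran}\Pi)\otimes\mathcal F(\operatorname{ran}\Pi^\perp)$. We identify the first factor with the lattice Fock space by means of the $\phi_i$. On the second factor define
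\[ K=\dG(h\Pi^\perp)-q\sum_{l\le N}\epsilon_l,\qquad\gamma_k=\dG(\Pi^\perp e^{ikx}\Pi^\perp), \]
where $\dG$ denotes second quantization. The filled sea $\Omega_0$ has $qN$ particles, and $K\ge\Delta(1-|\Omega_0\rangle\langle\Omega_0|)$.

Among unit vectors with $qN$ particles, let $\Omega$ minimize
\[ F(\Omega)=\ip{\Omega,K\Omega}+\frac12\int\|(\gamma_k-\ip{\Omega,\gamma_k\Omega})\Omega\|^2\,d\nu(k). \]
A minimizer exists because $K$ has compact resolvent on this sector and the second term is continuous. We claim that $X:=F(\Omega)=o(1/\tau)$.

Let $P$ and $Q$ be the spectral projections of $h$ below $-\Delta$ and above $\Delta$, without spin. Then $F(\Omega_0)=\frac q2\int\|Qe^{ikx}P\|_{\rm HS}^2\,d\nu$. For a real eigenbasis $\psi_p$ of $h$, with eigenvalues $\epsilon_p$, we have $\ip{e^{ikx}\psi_l,he^{ikx}\psi_l}=\epsilon_l+k^2$. Summing gives the Thomas--Reiche--Kuhn sum rule
\[ Nk^2=\sum_{l\le N<p}(\epsilon_p-\epsilon_l)|\ip{\psi_p,e^{ikx}\psi_l}|^2\ge2\Delta\|Qe^{ikx}P\|^2_{\rm HS}, \]
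since the terms with $p\le N$ cancel in pairs. Also $\|Qe^{ikx}P\|_{\rm HS}^2\le N$. Thus $\tau X\le C\int\min(1,\tau k^2)\,d\nu\to0$, as claimed.

Put $\beta_k=\ip{\Omega,\gamma_k\Omega}=\int e^{ikx}\rho_\Omega(x)\,dx$, where $\rho_\Omega$ is the density of $\Omega$. Define
\[ B_k=\gamma_k-\beta_k=B_{-k}^*,\qquad H_c=K+\frac12\int B_k^*B_k\,d\nu(k). \]
On the $qN$-particle sector the expectation of $H_c$ is at least $F$, with equality at $\Omega$. So $H_c\Omega=X\Omega$. Since $H_c\ge K$, the second min--max value of $H_c$ on the whole second factor is at least $\Delta$. For small $\tau$ we obtain
\begin{equation}\label{eq:gap}
H_c-X\ge\tfrac\Delta2\,(1-|\Omega\rangle\langle\Omega|),\qquad\ip{\Omega,B_k\Omega}=0 .
\end{equation}

\emph{Step 3: decoupling.} On the full Fock space consider
\[ H=\dG(h)-q\sum_{l\le N}\epsilon_l+\frac12\int\bigl|\dG(e^{ikx})-\beta_k\bigr|^2d\nu(k). \]
Expand the square and use \eqref{eq:bochner}. Up to a constant independent of the particle number, $H$ is the Dirichlet Hamiltonian on $J$ with interaction $w$ and the bounded potential $v_0+\frac12w(0)-w(|\cdot|)*\rho_\Omega$.

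Write $\dG(e^{ikx})-\beta_k=\alpha_k+B_k+\dG(r_k)$, where $\alpha_k=\sum_ie^{ikx_i}n_i$ and
\[ r_k=\sum_i\bigl|(e^{ikx}-e^{ikx_i})\phi_i\bigr\rangle\bigl\langle\phi_i\bigr|+\sum_i\bigl|\phi_i\bigr\rangle\bigl\langle\Pi^\perp(e^{-ikx}-e^{-ikx_i})\phi_i\bigr| . \]
For fermions, $\|\dG(r_k)\|$ is at most $q$ times the trace norm of $r_k$. So \eqref{eq:active} gives $\int\|\dG(r_k)\|^2d\nu\le C\tau$. Moreover $\frac12\int\alpha_k^*\alpha_k\,d\nu=\frac12\sum_{i,j}W_{ij}n_in_j$. Hence, up to an error $o(1)$ in norm,
\[ H=\cH+H_c+\operatorname{Re}\int B_k^*\bigl(\alpha_k+\dG(r_k)\bigr)\,d\nu(k). \]

Let $\Psi$ be a normalized state with $qN+m$ particles, and put $\mathcal D=\ip{\Psi,(H_c-X)\Psi}$. Split $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the projection of $\Psi$ onto vectors of the form $\psi\otimes\Omega$. By \eqref{eq:gap} and $K\ge0$,
\[ \|\Psi_1\|^2\le C\tau\mathcal D,\qquad\int\|B_k\Psi\|^2d\nu\le2(X+\mathcal D),\qquad\int\|B_k^*\Psi_0\|^2d\nu\le2X . \]
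The operators $\alpha_k$ are uniformly bounded and commute with $B_k$. Since $\ip{\Omega,B_k\Omega}=0$,
\[ \ip{B_k\Psi,\alpha_k\Psi}=\ip{B_k\Psi,\alpha_k\Psi_1}+\ip{\Psi_1,\alpha_kB_k^*\Psi_0}. \]
By Cauchy--Schwarz and $\tau X\to0$, the expectation of the cross term in $H$ is bounded in absolute value by
\[ C\sqrt{\tau(X+\mathcal D)}\,\bigl(1+\sqrt{\mathcal D}\bigr)=o(1)(1+\mathcal D). \]
So on this sector $H-X$ lies between the two operators $\cH+(1\pm o(1))(H_c-X)\pm o(1)$. As $\cH$ is bounded and $\Delta\to\infty$, \eqref{eq:gap} shows that the lowest eigenvalues of both tend to $e_m$.
\end{proof}

\subsection{Integrable singularities}
\begin{proof}[Proof of Theorem~\ref{thm:real}(d)]
Here no Fermi sea is needed, since we can work on a small length scale $d\to0$. Choose points with $x_{j+1}-x_j=1/t_j$, and set
\[ U(a)=\iint w(d|x-y|)\,\zeta_{a,1}(x)\zeta_{a,1}(y)\,dx\,dy . \]
The function $U$ is continuous and tends to $\infty$ as $a\to0$. Also $U(\sqrt d)\le Cd^{-3/2}\int_0^{2d^{3/2}}w=o(d^{-3/2})$. We can therefore fix $a<\sqrt d$ with $U:=U(a)=d^{-3/2}$.

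Rescale lengths by $d$ and energies by $U$. The kinetic energy becomes $-\tau^{-1}\partial^2$ with $\tau=Ud^2=\sqrt d$, and the interaction becomes $w_d(x)=w(d|x|)/U$. We have
\begin{equation}\label{eq:wd}
\sup_y\int w_d(x-y)\zeta_{a,i}(x)\,dx\le C,\qquad\tau\sup_{y\in J}\int_Jw_d(x-y)\,dx\le2d\int_0^{|J|d}w\to0 .
\end{equation}
For the first bound, monotonicity of $w$ bounds the left side by $Ca^{-1}\int_0^aw_d$. The normalization of $U$ gives $1\ge ca^{-1}\int_0^{ca}w_d\ge c^2a^{-1}\int_0^aw_d$. Next, $w(r)=o(1/r)$ at the origin, so $w_d\to0$ uniformly away from $0$. Consequently
\begin{equation}\label{eq:onsite}
w_d(x-y)\,d\mu(x)\,d\mu(y)\to\sum_i\delta_{(x_i,x_i)}\qquad\text{weakly}.
\end{equation}

Take $\kappa=1$ and $V\varphi^2=\sum_i(u_i+\frac12-t_{i-1}-t_i)\zeta_{a,i}$, and apply Lemma~\ref{lem:point} with $\tau_0=0$. The limiting eigenfunctions are piecewise linear, and on such functions $\fa_0$ has the matrix $T+\frac12$. Let $\Pi$ project onto the first $M$ eigenfunctions of $h$. Then $\epsilon_{M+1}\to\infty$. Along a subsequence, $\operatorname{ran}\Pi$ has an orthonormal basis $\varphi f_i$, with $f_i$ converging uniformly to the piecewise linear function with values $\delta_{ij}$ at the $x_j$.

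Write the $m$-particle Hamiltonian as $H_0+\mathbb W$, where $H_0=\sum_jh_j$, and let $\mathbb P=\Pi^{\otimes m}$. By \eqref{eq:onsite}, $\mathbb P(H_0+\mathbb W)\mathbb P$ converges to the Hubbard Hamiltonian. This gives the upper bound on the energy.

For the lower bound we may add a constant to $V$, so assume $V\geq1$. Then $\|f\|_\infty^2\le C\|f'\|_2^2\le C\fa(f)$. If $\varphi f\in\operatorname{ran}\Pi^\perp$, then on the support of each $\zeta_{a,i}$,
\[ |f|^2\le2\|f\|_{L^2(\mu)}^2+4a\|f'\|_2^2\le(2/\epsilon_{M+1}+4a)\,\fa(f). \]
Together with \eqref{eq:wd} this gives, uniformly in $y\in J$,
\[ \Pi^\perp w_d(\cdot-y)\Pi^\perp\le o(1)\,h\Pi^\perp,\qquad\Pi w_d(\cdot-y)\Pi\le C . \]
Decompose $\mathbb P^\perp$ into its $2^m-1$ tensor products of $\Pi$ and $\Pi^\perp$. On each of them $H_0\ge\epsilon_{M+1}$, so the last two bounds yield $\mathbb P^\perp\mathbb W\mathbb P^\perp\le o(1)H_0\mathbb P^\perp$.

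Since $\mathbb W\ge0$, for $0<\delta<1$ we have $\mathbb W\ge(1-\delta)\mathbb P\mathbb W\mathbb P-\delta^{-1}\mathbb P^\perp\mathbb W\mathbb P^\perp$. For small $d$, therefore,
\[ H_0+\mathbb W\ge\mathbb P\bigl(H_0+(1-\delta)\mathbb W\bigr)\mathbb P+\tfrac12\epsilon_{M+1}\mathbb P^\perp . \]
Let $d\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of the characterization}
\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{Sufficiency.} A convex $w$ that tends to $0$ is non-negative and non-increasing, so $(\mathrm C_1)$ follows from Theorem~\ref{thm:sharp}. If $w\equiv0$, then $E_n$ is the sum of the first $n$ min--max values of the one-body operator, which is convex in $n$.

If $w$ is convex and $\int_0^1w=\infty$, we argue as in \cite{Girardeau,CC}. For a state $\Psi$ of finite energy, the $L^2$ norm of its trace on $\{x_j-x_k=r\}$ is continuous in $r$, so it vanishes at $r=0$. Let $|\Psi|$ be the pointwise norm in the spin variables. Then $|\Psi|\prod_{j<k}\operatorname{sgn}(x_k-x_j)$ is a spinless $H^1$ state of no larger energy. Fully polarized states give the opposite inequality. So $E_n$ does not depend on $q$.

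\emph{Necessity.} In each remaining case we exhibit a realizable non-convex model. If $w(y)<0$ for some $y>0$, two identical classical or hard-core sites at distance $y$ give $e_0+e_2-2e_1\le w(y)<0$. So let $w\ge0$. We combine Theorems~\ref{thm:lattice} and~\ref{thm:real}.
\begin{itemize}
\item If $w$ is bounded and not positive definite, use parts (a).
\item If $w$ is bounded, positive definite and not convex, and $q=1$, use parts (c).
\item Let $w\not\equiv0$ be bounded and positive definite, and $q\ge2$. Take $x_i=iR$ with $R\to\infty$, and divide by $w(0)>0$. By Theorem~\ref{thm:real}(c), every Hubbard model is realizable. Apply Theorem~\ref{thm:lattice}(d).
\item If $w(0+)=\infty$ and $w$ is not convex, use parts (b).
\item If $w(0+)=\infty$, $w$ is convex and integrable at $0$, and $q\ge2$, use parts (d).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bind}]
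The first claim follows from $E_n-E_{n-1}\le E_{n+1}-E_n$.

If $(\mathrm C_q)$ fails, the previous proof gives $\cO$, $v$ and $n$ such that $D_m:=E_m(v;\cO)$ satisfies $D_{n+1}+D_{n-1}<2D_n$. The maximum of $(D_{n+1}-D_m)/(n+1-m)$ over $m\le n$ is then not attained at $m=n$. After subtracting slightly more than this maximum from $v$, we have, for some $\delta>0$,
\begin{equation}\label{eq:hull}
D_{n+1}<\min_{m\le n}D_m-\delta,\qquad\min_{m<n}D_m<D_n-\delta .
\end{equation}
Let $v_\Lambda=v$ on $\cO$ and $v_\Lambda(x)=\Lambda/(1+|x|)$ elsewhere. We claim that for large $\Lambda$ and $1\le m\le n+1$,
\begin{equation}\label{eq:loc}
\min\{D_m-\delta,E_{m-1}(v_\Lambda)\}\le E_m(v_\Lambda)\le\min\{D_m,E_{m-1}(v_\Lambda)\}.
\end{equation}
For the upper bound, confine all particles to $\cO$ or send one to infinity.

For the lower bound we use the standard localization of Ruskai and Sigal (see \cite[Chapter 3]{CFKS}). Take smooth $\chi_0,\dots,\chi_m$ on $\R^m$ with $\sum_j\chi_j^2=1$ and $\sum_j|\nabla\chi_j|^2\le C\max(R,|X|)^{-2}$. Here $\chi_0$ is symmetric and supported in $\{|X|\le2R\}$. For $j\ge1$, $\chi_j$ is supported in $\{|x_j|\ge cR\}$ and is symmetric in the other variables. Fix $R$ with $C/R^2<\delta/2$ and $\cO\subset(-cR,cR)$.

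By \eqref{eq:wall}, for large $\Lambda$ the energy on the support of $\chi_0$, including the localization error, is at least $D_m-\delta$. On the support of $\chi_j$, drop the kinetic and interaction energy of particle $j$. What remains is at least $E_{m-1}(v_\Lambda)+\Lambda/(1+|x_j|)-C/x_j^2$, which exceeds $E_{m-1}(v_\Lambda)$ for large $\Lambda$. The IMS formula now gives \eqref{eq:loc}.

Iterating \eqref{eq:loc} and using \eqref{eq:hull}, we obtain $E_{n+1}(v_\Lambda)<E_n(v_\Lambda)=E_{n-1}(v_\Lambda)$.
\end{proof}

\end{document}
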